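\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newenvironment{remarks}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remarks}]}{\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Identifiability Conditions for Dictionary Learning}
\author{Claude}
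\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of samples needed for identifiability in dictionary learning, the bilinear inverse problem of recovering a dictionary $D$ and a sparse matrix $X$ from $Y=DX$. Let $D$ be a generic $m\times n$ matrix with $m\le n$. Let the entries of the $n\times N$ matrix $X$ be nonzero independently with probability $\theta$, with generic values, and suppose that $\rho=\theta n/m$ is bounded away from $1$. We show that with high probability the sparsest factorization of $Y$ recovers $D$, up to permutation and scaling, as soon as
\[
N\ge(1+\eps)\frac{n}{1-\rho}+C_\eps\frac{\log n}{\theta}.
\]
The first term is the parameter count and its constant is optimal. The second term is optimal up to a constant factor. The result holds for every degree of overcompleteness, and it proves a prediction made with the replica method by Sakata and Kabashima and by Krzakala, M\'ezard and Zdeborov\'a. The proof combines a deterministic criterion for global identifiability with two degenerations of the dictionary.
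\end{abstract}

\tableofcontents

\section{Introduction}

In a bilinear inverse problem, two unknown objects have to be recovered from data that depend linearly on each of them. Before designing an algorithm for such a problem, one wants to know how much data is needed for the solution to be unique. For generic bilinear maps this question is well understood. Following Li, Lee and Bresler \cite{LLB17a,LLB17b}, Kech and Krahmer \cite{KK17} determined the number of generic measurements that identify a pair of sparse vectors. They also showed that the same number suffices for blind deconvolution, provided the two vectors are sparse in known generic dictionaries. In both cases the answer is given by a count of dimensions.

These arguments use the freedom in the choice of the measurement map. As Kech and Krahmer point out, applications tend to confine this map to a set of measure zero, about which generic results are silent. The present paper settles the identifiability question for a central problem in which there is no such freedom at all. In \emph{dictionary learning}, the dictionary that is assumed known in \cite{KK17} is itself one of the two unknowns, and the bilinear map is matrix multiplication. One observes
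\[
Y=DX\in\C^{m\times N},
\]
where the $n$ columns of $D$ are called atoms and the $N$ columns of $X$ are sparse. Neither $D$ nor the positions of the nonzero entries of $X$ are known.

Counting parameters gives a necessary condition. Up to scaling, the dictionary has $n(m-1)$ degrees of freedom. A sample with $s$ nonzero coefficients supplies $m$ equations and brings $s$ new unknowns. So one needs
\begin{equation}\label{count}
N\ \ge\ \frac{n(m-1)}{m-s}\ \approx\ \frac{n}{1-s/m}.
\end{equation}
Using the replica method, Sakata and Kabashima \cite{SK13} and Krzakala, M\'ezard and Zdeborov\'a \cite{KMZ13} predicted that \eqref{count} is also sufficient when the supports are random and $s,m,n,N$ grow proportionally; see also \cite{KKMSZ16}. The underlying replica solution is now understood to be only an approximation in this regime \cite{MKMZ22}, and we know of no proof of the prediction.

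The rigorous results we are aware of need many more samples. The uniqueness theorems in \cite{GTC05,AEB06,HS15,GH19} apply to every dictionary with suitable linear independence properties, but their sample sizes involve binomial coefficients such as $\binom ns$. For square dictionaries and random supports of small density, Spielman, Wang and Wright \cite{SWW12} showed that the sparsest factorization is unique when $N\ge Cn\log n$. Cohen and Gillis \cite{CG19} gave deterministic conditions in the same setting of linearly independent atoms. For overcomplete dictionaries, Sun and Huang \cite{SH25} obtained identifiability from a number of samples of order $(n^2/m)\log(n^2/m)$, using a criterion based on the $\ell_1$ norm and on volume. Closest to our viewpoint is the work of Sitharam, Tarifi and Wang \cite{STW18}. They use rigidity theory to study the local question of whether a \emph{known} support pattern leaves only finitely many dictionaries.

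We prove that the parameter count is the true threshold. For example, a generic dictionary with $n=3m/2$ atoms, observed through random combinations of about $m/2$ atoms each, is determined by $(2+\eps)n$ samples and is not determined by $(2-\eps)n$ samples. The uniqueness is global: no other dictionary explains the data equally sparsely, whatever supports it uses.

The proof has two parts. First we show that a local property, rigidity after the removal of any one sample, forces every competing factorization to have the same supports. Here we use the principle that two parametrizations of one variety have the same tangent spaces. This principle underlies the work of Connelly \cite{Con05} on global rigidity and of Chiantini and Ciliberto \cite{CC02} on tensor decomposition. Redundancy conditions and unknown combinatorial structure appear in rigidity theory in \cite{Tan15} and \cite{GTT19}, respectively. Second, we prove that random supports are rigid as soon as the count allows it. For this we degenerate the dictionary, so that the linearized problem splits into small pieces without wasting equations.

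\medskip
\noindent\textit{Outline.} Section \ref{prelim} defines identifiability and the two local conditions on support patterns that we work with.

Section \ref{main} states the results. Its first part contains matching lower and upper bounds on the number of samples and compares them with earlier work. Its second part contains the deterministic criterion, which applies to arbitrary supports.

Section \ref{proofs} contains the proofs, apart from two elementary probability estimates that are placed in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

Throughout, $3\le m\le n$. We write $[n]=\{1,\dots,n\}$ and $t_+=\max(t,0)$. The space of complex $m\times n$ matrices is $M(m,n)$, and $\|X\|_0$ is the number of nonzero entries of $X$. The columns of a dictionary $D\in M(m,n)$ are $d_1,\dots,d_n$. The columns of $X\in M(n,N)$ are $x_1,\dots,x_N$, and its entries are $x_{kj}$. A family of vectors in a space of dimension $v$ is in \emph{general position} if any $v$ of them are linearly independent. A property holds \emph{generically} on an irreducible variety if it holds outside a proper algebraic subset.

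A \emph{pattern} is a sequence $\cS=(S_1,\dots,S_N)$ of subsets of $[n]$. We put $|\cS|=\sum_j|S_j|$ and
\[
M_\cS:=\{X\in M(n,N): x_{kj}=0\text{ whenever }k\notin S_j\},\qquad
V_j(D):=\operatorname{span}\{d_k:k\in S_j\}.
\]
The index $j$ is \emph{informative} if $|S_j|<m$. In a \emph{Bernoulli$(\theta)$ pattern}, the events $k\in S_j$ are independent and have probability $\theta$.

Permuting and rescaling the atoms, and undoing this on the rows of $X$, changes neither $DX$ nor $\|X\|_0$. Two dictionaries related in this way are called \emph{equivalent}. A \emph{sparsest factorization} of $Y\in M(m,N)$ is a pair $(D',X')\in M(m,n)\times M(n,N)$ that minimizes $\|X'\|_0$ subject to $D'X'=Y$. No further condition is imposed on $D'$.

\begin{definition}[Identifiability]
A pair $(D,X)$ is identifiable if every sparsest factorization $(D',X')$ of $DX$ satisfies, after a permutation and rescaling of its atoms, $D'=D$ and $x_j'=x_j$ for all $j$ with $\|x_j\|_0<m$. A pattern $\cS$ is identifiable if a generic pair in $M(m,n)\times M_\cS$ is identifiable.
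\end{definition}

If all columns of $X$ have fewer than $m$ nonzero entries, this says that $(D,X)$ is the only sparsest factorization, up to permutation and scaling. The other columns have to be excepted, since any $m$ independent atoms represent them.

The first local condition concerns the first-order changes of $D$ that can be compensated by a change of $X$ within $M_\cS$. They form the \emph{flex space}
\[
\cF_\cS(D,X):=\{\Delta\in M(m,n):\Delta x_j\in V_j(D)\text{ for all }j\}.
\]
It always contains the matrices $D\Lambda$ with $\Lambda$ diagonal.

\begin{definition}[Rigidity]
A pattern $\cS$ is rigid if $\cF_\cS(D,X)=\{D\Lambda:\Lambda\text{ diagonal}\}$ for generic $(D,X)\in M(m,n)\times M_\cS$. It is redundantly rigid if it stays rigid when any one of the sets $S_j$ is removed.
\end{definition}

The second condition says that the subspaces $V_j(D)$ through a given atom do not split into independent families. Let $J_i$ be the set of informative $j$ with $i\in S_j$.

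\begin{definition}[Indecomposability]\label{indec}
A pattern $\cS$ is indecomposable at $i\in[n]$ if the following holds for generic $D$. Whenever $\varphi\in M(m,m)$ and scalars $c_j$ satisfy $\operatorname{ran}(\varphi-c_jI)\subseteq V_j(D)$ for all $j\in J_i$, there is a scalar $c$ with $\operatorname{ran}(\varphi-cI)\subseteq\C d_i$.
\end{definition}

If $D$ has this property, then $J_i\neq\emptyset$. Moreover $c_j=c$ for all $j\in J_i$, because $V_j(D)\ne\C^m$. Applying the property to matrices $\varphi$ of rank one with all $c_j=0$ gives
\begin{equation}\label{cap}
\bigcap_{j\in J_i}V_j(D)=\C d_i .
\end{equation}

\section{Main Results}\label{main}

\subsection{Tight Bounds for the Number of Samples}

For a Bernoulli$(\theta)$ pattern we put
\[
\rho:=\frac{\theta n}{m},
\]
the expected support size divided by the ambient dimension. We begin with the lower bound, which is the easy direction.

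\begin{theorem}[Lower bound]\label{lower}
If $\cS$ is not rigid, then a generic pair in $M(m,n)\times M_\cS$ is not identifiable. Moreover, for every $\eps\in(0,1/2)$ there is $m_0$ with the following property. If $n\ge m\ge m_0$, $\rho\le1-\eps$ and
\[
N\le\max\Big\{(1-\eps)\frac{n}{1-\rho},\ \frac{\log n}{4\theta}\Big\},
\]
then a Bernoulli$(\theta)$ pattern fails to be rigid with probability at least $1-1/n$.
\end{theorem}

Our main result is that these two obstructions are the only ones.

\begin{theorem}[Upper bound]\label{upper}
For every $\eps\in(0,1/2)$ there are $C$ and $n_0$ with the following property. If $n\ge n_0$, $3\le m\le n$, $\theta\ge1/n$, $\rho\le1-\eps$ and
\[
N\ge(1+\eps)\frac{n}{1-\rho}+C\,\frac{\log n}{\theta},
\]
then a Bernoulli$(\theta)$ pattern is identifiable with probability at least $1-1/n$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(a)] Suppose that $\rho$ stays bounded away from $1$. If $\theta n/\log n\to\infty$, the two theorems place the threshold at $(1+o(1))\,n/(1-\rho)$. If $\theta n=O(\log n)$ and $m\to\infty$, they show that it has order $\theta^{-1}\log n$. There is no restriction on the ratio $n/m$.
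\item[(b)] Both theorems hold for real data and real factorizations, with ``generic'' read as ``Lebesgue almost all''. Indeed, the real points of a proper algebraic subset form a null set, the unique complex solution is real, and the competing factorizations in the proof of Theorem \ref{lower} are real when the data are.
\item[(c)] Identifiability is preserved when $D$ is multiplied from the left by an invertible matrix. So for $m=n$, Theorem \ref{upper} holds for \emph{every} invertible dictionary. When $\theta n\gg\log n$, it replaces the bound $Cn\log n$ of \cite{SWW12} by the optimal $(1+\eps)n/(1-\theta)$, and it covers all densities $\theta\le1-\eps$.
\item[(d)] The prediction in \cite{SK13,KMZ13} concerns Bayesian inference with Gaussian $D$ and Bernoulli--Gaussian $X$, and it follows from Theorem \ref{upper}. A draw $(D',X')$ from the posterior given $Y$ has the same law as $(D,X)$. So both pairs are identifiable with probability at least $1-2/n$, and then $D'$ is equivalent to $D$.
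\item[(e)] As in \cite{KK17}, the statement is about uniqueness. We give neither an efficient algorithm nor a quantitative bound for noisy data. For $n>m$ we treat generic dictionaries, and we do not know whether the same threshold holds for every dictionary in general position.
\end{itemize}
\end{remarks}

\subsection{A Criterion for Arbitrary Supports}

Theorem \ref{upper} rests on the following deterministic result. Its hypotheses are rank conditions on linear systems built from the true pattern. Its conclusion rules out all competing patterns at once.

\begin{theorem}[From local to global identifiability]\label{criterion}
A pattern that is redundantly rigid and indecomposable at every $i\in[n]$ is identifiable.
\end{theorem}

All three theorems are proved in the next section.

\section{Proofs}\label{proofs}

\subsection{Algebraic Geometry Background and Notation}\label{background}

We use two standard facts.

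The first is generic smoothness \cite[Corollary III.10.7]{Har77}. If $\mu$ is a dominant morphism from a smooth complex variety to a variety $\cY$, then there is a dense open set $\cU$ of smooth points of $\cY$ such that the differential of $\mu$ is onto the tangent space of $\cY$ at \emph{every} point of $\mu^{-1}(\cU)$.

The second is that the dimension of the solution space of a linear system is upper semicontinuous in its coefficients. We apply it as follows. Let $J$ be a set of indices. Let $D(t)$ be dictionaries such that, for $j\in J$, the spaces $V_j(D(t))$ have dimension $|S_j|$ and converge in the Grassmannian to $V_j^0$ as $t\to0$. A constant family is allowed. If
\begin{equation}\label{semi}
\dim\{\Delta:\Delta x_j\in V_j^0\text{ for all }j\in J\}\le n\qquad\text{for some }X\in M_\cS,
\end{equation}
then $\cS$ is rigid. Indeed, the same bound holds at $D(t)$ for small $t$, and hence at a generic pair. Note also that adding sets to a pattern preserves rigidity, redundant rigidity and indecomposability.

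Let $\mu_\cS:M(m,n)\times M_\cS\to M(m,N)$ be the multiplication map, and let $\cY_\cS$ be the Zariski closure of its image. This is an irreducible variety. The image of the differential of $\mu_\cS$ at $(D,X)$ is
\[
T_\cS(D,X):=\{\Delta X+D\Xi:\Delta\in M(m,n),\ \Xi\in M_\cS\}.
\]
It contains all matrices whose $j$-th column lies in $V_j(D)$ for every $j$, and its quotient by these matrices is $M(m,n)/\cF_\cS(D,X)$. Therefore
\begin{equation}\label{rank}
\dim T_\cS(D,X)=\sum_j\dim V_j(D)+mn-\dim\cF_\cS(D,X).
\end{equation}
Evaluating this at a generic point gives
\begin{equation}\label{dim}
\dim\cY_\cS\le n(m-1)+\sum_j\min(|S_j|,m),
\end{equation}
with equality if $\cS$ is rigid. The inequality holds for any number of atoms.

Finally, in the deterministic statements we may assume that $|S_j|\le m$ for all $j$. To see this, replace each larger set by a subset of size $m$, and call the new pattern $\bar\cS$. For $D$ in general position the spaces $V_j(D)$ do not change. Each $X\in M_\cS$ has a unique $\bar X\in M_{\bar\cS}$ with $D\bar X=DX$, and $\bar X$ has the same informative columns as $X$. The map $(D,X)\mapsto(D,\bar X)$ is dominant, so it takes generic pairs to generic pairs.

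\subsection{Proof of Theorem \ref{lower}}

Assume $|S_j|\le m$ for all $j$, let $\cS$ be non-rigid, and let $(D,X)$ be generic. By \eqref{rank} and the constant rank theorem, the fiber of $\mu_\cS$ through $(D,X)$ is locally a manifold of dimension $\dim\cF_\cS(D,X)>n$. On this manifold the dictionary determines the coefficients. The dictionaries equivalent to $D$ form a set of dimension $n$. So $DX$ has a factorization with at most $|\cS|$ nonzero coefficients whose dictionary is not equivalent to $D$.

On the other hand, a generic vector of $V_j(D)$ is not a combination of fewer than $|S_j|$ atoms of $D$. So every factorization with a dictionary equivalent to $D$ has at least $|\cS|$ nonzero coefficients. Hence $(D,X)$ is not identifiable.

Now let $\cS$ be Bernoulli$(\theta)$. Suppose first that $N\le(1-\eps)n/(1-\rho)$, so that $N\le n/\eps$. For generic $D$, the flex space is cut out by $Z:=\sum_j(m-|S_j|)_+$ linear equations, so $\cS$ is not rigid if $Z<n(m-1)$. The variance of $|S_j|$ is at most $m$. Thus for large $m$,
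\[
\E Z\le N\big(m(1-\rho)+\sqrt m\big)\le(1-3\eps/4)\,nm
\qquad\text{and}\qquad n(m-1)\ge(1-\eps/4)\,nm .
\]
By Hoeffding's inequality, $Z<n(m-1)$ with probability at least $1-e^{-\eps^3n/2}$.

Otherwise $n/2<N\le(\log n)/(4\theta)$, and in particular $\theta\le1/2$. Each atom lies in none of the $S_j$ with probability $(1-\theta)^N\ge e^{-2\theta N}\ge n^{-1/2}$, independently of the other atoms. So some atom is unused with probability at least $1-e^{-\sqrt n}$, and then $\cS$ is not rigid. \qed

\subsection{Proof of Theorem \ref{criterion}}

Let $\cS$ satisfy the hypotheses, with $|S_j|\le m$ for all $j$, and put $\cY:=\cY_\cS$. By \eqref{dim}, $\dim\cY=n(m-1)+|\cS|$. We call a pattern $\cS'$ a \emph{competitor} if $|\cS'|\le|\cS|$ and $\cY\subseteq\cY_{\cS'}$. For a competitor, \eqref{dim} forces
\[
\cY_{\cS'}=\cY,\qquad|\cS'|=|\cS|,\qquad|S'_j|\le m\ \text{ for all }j.
\]
The pattern $\cS$ is itself a competitor.

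The theorem is a consequence of three propositions, which we prove after deriving it.

\begin{proposition}\label{pA}
There is a dense open set $\cU$ of smooth points of $\cY$ with the following property. If $\cS'$ is a competitor, $X'\in M_{\cS'}$ and $D'X'\in\cU$, then $D'$ is in general position and $T_{\cS'}(D',X')$ is the tangent space of $\cY$ at $D'X'$.
\end{proposition}

Call $(D,X)\in M(m,n)\times M_\cS$ \emph{regular} if the following three conditions hold:
\begin{itemize}
\item $DX\in\cU$;
\item after any one set is removed from $\cS$, the flex space at $(D,X)$ consists of the matrices $D\Lambda$;
\item $D$ has the property of Definition \ref{indec} for every $i$.
\end{itemize}
A generic pair is regular. In the next two propositions $(D,X)$ is regular, $\cS'$ is a competitor, $X'\in M_{\cS'}$ and $D'X'=DX$. We write $V_j=V_j(D)$ and $V_j'=\operatorname{span}\{d_k':k\in S_j'\}$.

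\begin{proposition}\label{pB}
$V'_j=V_j$ for all $j$.
\end{proposition}

\begin{proposition}\label{pC}
Every atom of $D$ is proportional to an atom of $D'$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $(D,X)$ be generic, and let $(D',X')$ be a sparsest factorization of $DX$, with support pattern $\cS'$. Then $|\cS'|\le|\cS|$. There are finitely many patterns, and a generic point of $\cY$ lies in $\cY_{\cS'}$ only if $\cY\subseteq\cY_{\cS'}$. So $\cS'$ is a competitor.

The atoms of $D$ are pairwise non-proportional. By Proposition \ref{pC} we may therefore permute and rescale so that $D'=D$. For informative $j$, the only atoms in $V_j$ are those indexed by $S_j$, and they are linearly independent. Proposition \ref{pB} then gives $S_j'=S_j$ and $x_j'=x_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pA}]
It suffices to treat one competitor $\cS'$. The claim about tangent spaces is generic smoothness. It remains to show that the pairs with $D'$ not in general position have an image of dimension less than $\dim\cY$.

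These pairs form a proper closed subset of $M(m,n)\times M_{\cS'}$, a space of dimension $\dim\cY+n$. This subset is invariant under rescaling the atoms. Where $D'$ has no zero column, the orbits of the rescaling have dimension $n$ and $\mu_{\cS'}$ is constant on them. So this part has an image of dimension less than $\dim\cY$. Where $D'$ has a zero column, $D'X'$ is a product with only $n-1$ atoms. By \eqref{dim}, such products form a set of dimension at most $(n-1)(m-1)+|\cS|<\dim\cY$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
Let $z\in V_j'$. The matrix whose $j$-th column is $z$ and whose other columns vanish lies in $T_{\cS'}(D',X')$. By Proposition \ref{pA} this space equals $T_\cS(D,X)$, so the matrix has the form $\Delta X+D\Xi$ with $\Xi\in M_\cS$. The columns $l\ne j$ show that $\Delta x_l\in V_l$ for all $l\neq j$. By regularity $\Delta=D\Lambda$ with $\Lambda$ diagonal, and hence $z\in V_j$.

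Thus $V_j'\subseteq V_j$. Both dictionaries are in general position, so $\dim V_j'=|S_j'|$ and $\dim V_j=|S_j|$. Since $|\cS'|=|\cS|$, all the inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pC}]
Fix $k\in[n]$. For $w\in\C^m$, the matrix with columns $x'_{kl}w$, $l\in[N]$, lies in $T_{\cS'}(D',X')$, since it arises from moving the atom $d_k'$ in the direction $w$. So it lies in $T_\cS(D,X)$, and there is $\Delta(w)\in M(m,n)$, which we may choose linear in $w$, with
\begin{equation}\label{move}
\Delta(w)x_l-x_{kl}'w\in V_l\qquad\text{for all }l.
\end{equation}

Now fix $j$ and vary only the $j$-th column. Let $\tilde x_j$ be supported in $S_j$. By Proposition \ref{pB} there is a unique $\tilde x_j'$ supported in $S_j'$ with $D'\tilde x_j'=D\tilde x_j$, and it depends linearly on $\tilde x_j$. If $\tilde x_j$ is close to $x_j$, then the modified product still lies in $\cU$. The argument above then yields a matrix $\tilde\Delta$ that satisfies \eqref{move} for the modified data.

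The difference $\tilde\Delta-\Delta(w)$ maps $x_l$ into $V_l$ for all $l\ne j$. By regularity it has the form $D\Lambda$, so it also maps $\tilde x_j$ into $V_j$. Hence
\begin{equation}\label{move2}
\Delta(w)\tilde x_j-\tilde x_{kj}'w\in V_j .
\end{equation}
By linearity, \eqref{move2} holds for all $\tilde x_j$ supported in $S_j$.

Let $i\in[n]$ and $j\in J_i$. Expand $d_i=\sum_kc_{kj}d_k'$, with $c_{kj}=0$ for $k\notin S_j'$. Let $e_i$ be the $i$-th standard basis vector, and define $\varphi$ by $\varphi w:=\Delta(w)e_i$. This map depends on $i$ and $k$ but not on $j$. Taking $\tilde x_j=e_i$ in \eqref{move2} gives
\[
\operatorname{ran}(\varphi-c_{kj}I)\subseteq V_j\qquad\text{for all }j\in J_i .
\]
By indecomposability, $c_{kj}$ does not depend on $j\in J_i$. This is true for every $k$.

Since $d_i\neq0$, there is a $k$ for which this common value is nonzero. Then $k\in S_j'$ for all $j\in J_i$. So $d_k'\in\bigcap_{j\in J_i}V_j=\C d_i$ by \eqref{cap}, and $d_k'\ne0$.
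\end{proof}

\subsection{Proof of Theorem \ref{upper}}

From now on $\eps\in(0,1/2)$ is fixed, $\eta:=\eps^2/10$, $\rho\le1-\eps$, $\theta\ge1/n$, and $\cS$ is a Bernoulli$(\theta)$ pattern. Positive constants $c,c_0,C_1$ depend only on $\eps$, and $n$ is large in terms of $\eps$. The theorem follows from the next three propositions, whose proofs occupy the rest of this section.

\begin{proposition}\label{p1}
If $N\ge C_1\theta^{-1}\log n$, then with probability at least $1-n^{-2}$ the pattern $\cS$ is indecomposable at every $i$.
\end{proposition}

\begin{proposition}\label{p2}
If $\theta\le\eta$ and $N\ge(1+\eps/2)\frac{n}{1-\rho}+C_1\theta^{-1}\log n$, then $\cS$ is rigid with probability at least $1-n^{-4}$.
\end{proposition}

\begin{proposition}\label{p3}
If $\theta>\eta$ and $N\ge(1+\eps/2)\frac{n}{1-\rho}$, then $\cS$ is rigid with probability at least $1-n^{-4}$.
\end{proposition}

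\begin{proof}[Proof of Theorem \ref{upper}]
Let $C=C_1$ and $N_0:=\lceil(1+\eps/2)n/(1-\rho)+C_1\theta^{-1}\log n\rceil+1$. For large $n$ we have $N_0\le N$ and $N_0\le n^2$. Apply Proposition \ref{p2} or Proposition \ref{p3} to each of the $N_0$ patterns obtained from $(S_1,\dots,S_{N_0})$ by removing one set. It follows that $(S_1,\dots,S_{N_0})$, and hence $\cS$, is redundantly rigid with probability at least $1-n^{-2}$. Now combine Proposition \ref{p1} and Theorem \ref{criterion}.
\end{proof}

\subsection{Proofs of Propositions \ref{p1} and \ref{p2}}\label{probing}

We construct dictionaries along which all informative spaces $V_j$ converge to coordinate subspaces. That optimal matchings govern the leading terms of minors is classical \cite{SZ93}. The point here is to choose weights for which the optimal matching is linear probing \cite{KW66}, which spreads the atoms evenly over the coordinates.

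We call the coordinates of $\C^m$ \emph{slots} and number them cyclically modulo $m$. The \emph{home} of atom $k$ is $h(k):=\lceil km/n\rceil$. Any $\ell$ consecutive slots are the homes of at least $\ell$ and at most $\lceil\ell n/m\rceil$ atoms. For $S\subseteq[n]$, let $\nu_S(a,\ell)$ be the number of $k\in S$ with $h(k)\in\{a-\ell+1,\dots,a\}$. We say that the slot $a$ is
\begin{itemize}
\item \emph{free} for $S$ if $\nu_S(a,\ell)<\ell$ for all $\ell\in[m]$;
\item \emph{safe} for $S$ if $\nu_S(a,\ell)\le(\ell-3)_+$ for all $\ell\in[m]$.
\end{itemize}
Both properties pass to subsets of $S$. The definitions give directly:
\begin{equation}\label{safe}
\begin{gathered}
\text{if $a$ is safe for $S$ and $h(k)\ne a$, then $a$ is free for $S\cup\{k\}$;}\\
\text{if in addition $h(k)\neq a-1$, then $a-1$ is free for $S\cup\{k\}$ as well.}
\end{gathered}
\end{equation}

If $|S|\ge m$, no slot is free. If $|S|<m$, place the elements of $S$ one after another, each in the first empty slot at or after its home. This is linear probing, and the slots that stay empty are exactly the free ones. Indeed, no atom moves past a slot that stays empty, which gives $\nu_S(a,\ell)<\ell$ for such a slot. Conversely, suppose that $a$ is occupied, and let $\ell$ be the length of the maximal run of occupied slots ending at $a$. All atoms in this run have their homes in it, so $\nu_S(a,\ell)\ge\ell$. In particular there are exactly $(m-|S|)_+$ free slots. Let $B(S)$ be the set of slots that are not free.

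\begin{lemma}\label{limit}
There are dictionaries $D(t)$ such that for every $S$ with $|S|<m$, the span of the atoms indexed by $S$ has dimension $|S|$ for small $t\ne0$ and converges, as $t\to0$, to the coordinate subspace $\C^{B(S)}$.
\end{lemma}

\begin{proof}
Let $D(t)_{ak}:=\gamma_{ak}\,t^{(a-h(k))\bmod m}$ with generic coefficients $\gamma_{ak}$. Define the cost of an injection $f$ from $S$ into the slots as $\sum_{k\in S}\big((f(k)-h(k))\bmod m\big)$. Different injections give different monomials in the $\gamma_{ak}$. So the minor of $D(t)$ with rows $B$ and columns $S$ vanishes at $t=0$ to an order equal to the least cost of a bijection $S\to B$. These minors are the Pl\"ucker coordinates of the span. It therefore suffices to show that every injection of least cost has image $B(S)$.

Let $f$ have image $B$. Let $\phi_a$ be the number of atoms that step from $a$ to $a+1$ on their way from $h(k)$ to $f(k)$. The cost of $f$ is $\sum_a\phi_a$, and
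\begin{equation}\label{flow}
\phi_a=\phi_{a-1}+\nu_S(a,1)-\mathbf 1_B(a),\qquad\text{hence}\qquad\phi_a\ge\big(\phi_{a-1}+\nu_S(a,1)-1\big)_+ .
\end{equation}
For the numbers $\phi^*_a$ belonging to linear probing, the last inequality is an equality for all $a$, and $\phi_a^*=0$ at a free slot. Induction around the cycle, starting at a free slot, gives $\phi_a\ge\phi^*_a$ for all $a$. So $f$ has least cost only if $\phi=\phi^*$. In that case $B=B(S)$ by the first identity in \eqref{flow}.
\end{proof}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{prob}
Let $S$ contain each element of $[n]$ independently with probability $\theta$. Then for every slot $a$,
\[
\Prob(a\text{ is free for }S)\ge1-\rho-\theta\qquad\text{and}\qquad\Prob(a\text{ is safe for }S)\ge c_0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p1}]
Fix $i$, and fix a slot $a$ with $h(i)\notin\{a-1,a\}$. By Lemma \ref{prob} and \eqref{safe}, a given $S_j$ contains $i$ and has both $a-1$ and $a$ free with probability at least $c_0\theta$. If $C_1$ is large, then with probability at least $1-n^{-2}$ there is such a $j$ for every such pair $(i,a)$. Assume that this is the case.

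Consider the linear system in the unknowns $\varphi$ and $(c_j)_{j\in J_i}$ from Definition \ref{indec}, with $V_j(D)$ replaced by its limit $\C^{B(S_j)}$. It says that the $a$-th row of $\varphi$ equals $c_je_a^t$ whenever $a$ is free for $S_j$. The slots other than $h(i)$ form a path with at least two vertices, and any two neighbors on this path are free for a common $S_j$ with $j\in J_i$. So there is one scalar $c$ such that the $a$-th row is $c\,e_a^t$ for all $a\ne h(i)$, and all $c_j$ equal $c$. The solution space thus has dimension at most $m+1$.

By semicontinuity the same bound holds for generic $D$. The solutions with $\operatorname{ran}(\varphi-cI)\subseteq\C d_i$ already form a space of dimension $m+1$, so there are no others.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
We verify \eqref{semi} for the dictionaries of Lemma \ref{limit}, with $J$ the set of informative indices. The limiting system splits into one system for each row $a$ of $\Delta$:
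\begin{equation}\label{row}
\sum_{k\in S_j}x_{kj}\Delta_{ak}=0\qquad\text{for all $j$ such that $a$ is free for $S_j$.}
\end{equation}
Atoms with home $a$ do not occur in \eqref{row}. Suppose that the remaining atoms $k$ can be matched to distinct indices $j$ such that $k\in S_j$ and $a$ is free for $S_j$. The corresponding square submatrix of $X$ has a determinant that is a nonzero polynomial. So for generic $X$, \eqref{row} forces $\Delta_{ak}=0$ whenever $h(k)\ne a$. If this holds for all $a$, only the $n$ entries $\Delta_{h(k),k}$ can be nonzero, and \eqref{semi} follows. It remains to find the matching for a fixed $a$, with failure probability at most $n^{-5}$.

Go through the first $\lceil(1+\eps/2)n/(1-\rho)\rceil$ sets in order. If $a$ is free for $S_j$ and $S_j$ contains an unmatched atom, match one such atom to $j$. Let $k_0:=\lceil\theta^{-1}\log(1/\eta)\rceil$. As long as at least $k_0$ atoms are unmatched, Lemma \ref{prob} shows that a step succeeds with conditional probability at least
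\[
1-\rho-\theta-(1-\theta)^{k_0}\ \ge\ 1-\rho-2\eta\ \ge\ (1-\rho)(1-\eps/5).
\]
We have $(1+\eps/2)(1-\eps/5)\ge1+\eps/4$. By Chernoff's bound, outside an event of probability $e^{-cn}$, the set $K$ of atoms that are still unmatched and have home different from $a$ satisfies $|K|<k_0$.

Now use the remaining sets, of which there are at least $C_1\theta^{-1}\log n-1$. For $k\in K$, consider the event that $S_j\cap K=\{k\}$ and $a$ is safe for $S_j\setminus K$. Its probability is at least
\[
c_0\,\theta(1-\theta)^{k_0}\ \ge\ c_0\eta^2\theta/2 .
\]
On this event $a$ is free for $S_j$, by \eqref{safe}. For a given $j$, the events belonging to different $k$ are disjoint. If $C_1$ is large, then with probability at least $1-n^{-6}$ every $k\in K$ has such a $j$, and this completes the matching.
\end{proof}

\subsection{Proof of Proposition \ref{p3}}

When $\theta$ is not small and $m$ does not divide $n$, some slots are the home of more atoms than others, and linear probing loses a constant factor. We use a block diagonal dictionary instead. Inside a block, the equations coming from one sample are shared among several atoms. The next two lemmas make this possible.

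\begin{lemma}\label{stable}
Let $u\ge v$, and take $u$ vectors in general position in a space $E$ of dimension $v$. Let $U$ be the span of a random subset that contains each of them independently with probability $\theta$. Then for every subspace $F\subseteq E$,
\[
\E\dim(F\cap U)\le\frac{\theta u}{v}\dim F .
\]
\end{lemma}

\begin{proof}
Let $A$ be the random subset and $f=\dim F$. It suffices to show that the conditional expectation given $|A|=r$ is at most $rf/v$. This is clear for $r\ge v$.

For $r<v$, generate $A$ as a uniformly random $r$-subset of a uniformly random $v$-subset $B$. The vectors in $B$ form a basis of $E$. So there is $I\subseteq B$, depending only on $B$, that has $v-f$ elements and gives a basis of $E/F$. Then $\dim(F\cap U)\le r-|A\cap I|$, and the right side has expectation $rf/v$.
\end{proof}

The recursion in the next proof is modeled on elementary transformations of vector bundles on the projective line, but the argument needs only linear algebra.

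\begin{lemma}\label{flags}
Let $U_1,\dots,U_t$ be independent random subspaces of $E$ with $\E\dim(F\cap U_j)\le\rho'\dim F$ for all subspaces $F$, where $\rho'<1$. Let $g\ge1$ and $\lambda>1$. Outside an event of probability at most
\[
g\lambda^g\dim E\cdot\exp\big(-t(1-\rho')(1-1/\lambda)\big),
\]
there are scalars $x_{ij}$ such that the system
\begin{equation}\label{system}
\sum_{i=1}^gx_{ij}\delta_i\in U_j\qquad(j=1,\dots,t)
\end{equation}
has no nonzero solution $(\delta_1,\dots,\delta_g)\in E^g$.
\end{lemma}

\begin{proof}
Given a chain $F_1\supseteq\dots\supseteq F_g\supseteq F_{g+1}=0$ of subspaces of $E$ and a subspace $U$, define a new chain by
\[
F_i':=(F_i\cap U)+F_{i+1}\qquad(1\le i\le g).
\]
We claim: if applying $U_1,\dots,U_t$ in turn to a chain produces the zero chain, then for suitable $x_{ij}$ the system \eqref{system} has no nonzero solution in $F_1\oplus\dots\oplus F_g$.

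We use induction on $t$, the case $t=0$ being trivial. Let $(F_i')$ be the chain obtained from $U_1$, and let
\[
K:=\Big\{\delta\in\bigoplus_iF_i:\ \sum_i\delta_i\in U_1\Big\}.
\]
As $\delta$ runs through the elements of $K$ with $\delta_1=\dots=\delta_{i-1}=0$, the component $\delta_i$ runs through $F_i\cap(U_1+F_{i+1})=F_i'$. Choose $x_{i1}=\tau^{-i}$. The solutions of the first condition in \eqref{system} then form the space
\[
K_\tau=\{(\tau\delta_1,\dots,\tau^g\delta_g):\delta\in K\}.
\]
A basis of $K$ in echelon form shows that $K_\tau\to\bigoplus_iF_i'$ as $\tau\to0$. By induction, the other $t-1$ conditions can be chosen to have no nonzero solution in this limit. Then they have none in $K_\tau$ for small $\tau$. This proves the claim.

Now start from $F_1=\dots=F_g=E$ and follow the potential $\Psi:=\sum_{i=1}^g\lambda^i\dim F_i$. In one step put $a_i=\dim F_i$ and $b_i=\dim(F_i\cap U)$. Then $\dim F_i'=b_i+(a_{i+1}-b_{i+1})$, so the new potential satisfies
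\[
\Psi'\le\sum_{i=1}^g\lambda^i\big(b_i+\lambda^{-1}(a_i-b_i)\big).
\]
Taking conditional expectations and using $\E b_i\le\rho'a_i$, we get
\[
\E\Psi'\le\big(1-(1-\rho')(1-1/\lambda)\big)\Psi .
\]
Initially $\Psi\le g\lambda^g\dim E$, and a nonzero chain has $\Psi\ge1$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
We may assume $N=\lceil(1+\eps/2)n/(1-\rho)\rceil$. Note that $m\ge\theta n\ge\eta n$. Put
\[
v:=\lceil\log^2n\rceil,\qquad g:=\lfloor\sqrt{\log n}\rfloor,\qquad
t:=\Big\lceil\frac{(1+\eps/4)g}{1-\rho}\Big\rceil,\qquad\rho':=\rho+2/v .
\]
For large $n$ we have $1-\rho'\ge(1-\eps/20)(1-\rho)\ge\eps/2$.

\smallskip
\emph{Reduction to one block.} Split the slots into intervals, called blocks, with lengths $v_\beta\in[v,2v]$. Let $K_\beta$ be the set of atoms whose home lies in block $\beta$, and let $u_\beta=|K_\beta|$. Then $v_\beta\le u_\beta\le v_\beta n/m+1$, and so
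\begin{equation}\label{ratio}
\frac{\theta u_\beta}{v_\beta}\le\rho'\qquad\text{and}\qquad\frac{\theta(u_\beta-1)}{v_\beta-1}\le\rho'.
\end{equation}
Let $E_\beta$ be the coordinate subspace of block $\beta$. Fix a dictionary $D$ whose atoms in $K_\beta$ lie in $E_\beta$ and are in general position there. Then
\[
V_j(D)=\bigoplus_\beta U_{j\beta},\qquad U_{j\beta}:=\operatorname{span}\{d_k:k\in S_j\cap K_\beta\}.
\]
By Chernoff's bound, with probability at least $1-Nme^{-cv}$ we have $|S_j\cap K_\beta|\le v_\beta$ for all $j$ and $\beta$. Then $\dim V_j(D)=|S_j|$ for all $j$, so the test \eqref{semi} applies to $D$. The system in \eqref{semi} splits into one system for each block:
\begin{equation}\label{block}
\sum_{k\in S_j}x_{kj}\delta_k\in U_{j\beta}\quad\text{for all }j,\qquad\text{with unknowns }\delta_1,\dots,\delta_n\in E_\beta .
\end{equation}

We show for fixed $\beta$ that, with probability at least $1-n^{-7}$, there is $X\in M_\cS$ for which \eqref{block} forces
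\[
\delta_k=0\ \text{ for }k\notin K_\beta,\qquad\delta_k\in\C d_k\ \text{ for }k\in K_\beta .
\]
The solution space of \eqref{block} then has dimension at most $u_\beta$ for generic $X$. Since $\sum_\beta u_\beta=n$, a union bound over the blocks gives \eqref{semi} and proves the proposition. We construct $X$ in two rounds, and all entries not specified below are zero.

\smallskip
\emph{First round.} Divide the atoms outside $K_\beta$ into groups of size $g$, leaving fewer than $g$ atoms over. Go through the first $N_1:=t\lfloor n/g\rfloor$ sets in order. Assign $j$ to a group that is contained in $S_j$ and has so far received fewer than $t$ indices, if there is such a group. A group is \emph{complete} once it has received $t$ indices.

While at least $\sqrt n$ groups are incomplete, an index stays unassigned with conditional probability at most
\[
(1-\eta^g)^{\sqrt n}\le\exp(-n^{1/3}).
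\]
If all $N_1$ indices are assigned, then all groups are complete. So outside an event of probability $N_1\exp(-n^{1/3})$, fewer than $\sqrt n$ groups are incomplete at the end.

The assignment depends only on the sets $S_j\setminus K_\beta$. Conditionally on it, the spaces $U_{j\beta}$ are independent, and by Lemma \ref{stable} and \eqref{ratio} they satisfy the hypothesis of Lemma \ref{flags}. Apply that lemma to each complete group, with $\lambda=e^{\eps/20}$. We have
\[
t(1-\rho')(1-1/\lambda)\ \ge\ (1+\eps/4)(1-\eps/20)^2\,\frac{\eps g}{20}\ \ge\ (1+\eps/8)\,\frac{\eps g}{20}.
\]
So the lemma fails for a given group with probability at most
\[
2vg\exp(-\eps^2g/160)\le\tfrac12\log^{-4}n,
\]
independently for different groups. Where it does not fail, it provides columns $x_j$, supported on the group, that force $\delta_k=0$ for all $k$ in the group.

Let $R$ consist of the atoms of the failed groups, the atoms of the incomplete groups, the leftover atoms and $K_\beta$. By Chernoff's bound, outside a further event of probability $\exp(-\sqrt n)$ the failed groups contain at most $n\log^{-4}n$ atoms. Then $|R|\le2n\log^{-4}n$.

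\smallskip
\emph{Second round.} Give each $k\in R$ its own $v$ indices $j>N_1$. There are enough of them, because
\[
N_1+v|R|\le(1+\eps/4)\frac{n}{1-\rho}+o(n)\le N .
\]
For those indices $j$ of $k$ that satisfy $k\in S_j$, put $x_j=e_k$. Then \eqref{block} forces $\delta_k$ to lie in the intersection $F$ of the corresponding spaces $U_{j\beta}$.

If $k\notin K_\beta$, the event $k\in S_j$ is independent of $U_{j\beta}$. By Lemma \ref{stable}, each index multiplies the expected dimension of the intersection by at most $1-\theta(1-\rho')$. Hence
\[
\E\dim F\le2v(1-\eta\eps/2)^v\le n^{-9}.
\]
If $k\in K_\beta$, apply the same argument in $E_\beta/\C d_k$. There the other $u_\beta-1$ atoms of the block are in general position, and the second inequality in \eqref{ratio} gives $\E\dim(F/\C d_k)\le n^{-9}$. So with probability at least $1-n^{-8}$, all $\delta_k$ with $k\in R$ are forced to be as claimed.
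\end{proof}

\appendix
\section{Proof of Lemma \ref{prob}}\label{app}

For the first estimate, let $q=\lceil n/m\rceil$. Add dummy atoms so that every slot is the home of exactly $q$ atoms, and enlarge $S$ to $S^+$ by including each dummy atom independently with probability $\theta$. A slot that is free for $S^+$ is free for $S$. The numbers of elements of $S^+$ with the various homes are independent and identically distributed, so all slots are free for $S^+$ with the same probability. Since there are $(m-|S^+|)_+$ free slots, this probability is
\[
\frac1m\,\E(m-|S^+|)_+\ \ge\ 1-\theta q\ \ge\ 1-\rho-\theta .
\]

For the second estimate, note that $\nu_S(a,\ell)$ is binomial with mean at most $(1-\eps)\ell+1$. By Chernoff's bound there is $\ell_0\ge3$, depending only on $\eps$, such that
\[
\sum_{\ell_0<\ell\le m}\Prob\big(\nu_S(a,\ell)>\ell-3\big)\le\frac12 .
\]
Let $H$ be the event that $\nu_S(a,\min(\ell_0,m))=0$. Conditioning on $H$ removes some atoms and leaves the others independent, so it can only decrease the probabilities in this sum. Hence $a$ is safe with probability at least $\Prob(H)/2$.

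Finally, $n/m\le1/\theta$ and $\theta\le\rho\le1-\eps$. The function $(1-\theta)^{1/\theta}$ is decreasing, so it is at least $\eps^{1/(1-\eps)}\ge\eps^2$. Therefore
\[
\Prob(H)\ge(1-\theta)^{\ell_0/\theta+1}\ge\eps^{2\ell_0+1},
\]
and we can take $c_0=\eps^{2\ell_0+1}/2$. \qed

\end{document}
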